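\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\AO}{\mathrm{AO}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\SpO}{\mathrm{SpO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ie}{I_{\mathsf e}}
\newcommand{\Ia}{I_{\mathsf a}}
\newcommand{\Ip}{I_{\mathsf p}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
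\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{On the projective geometry of the supercircle: a short route to the super cross-ratio and Schwarzian derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Michel and Duval characterized the Euclidean, affine and projective supergroups of the contact supercircle $\rS^{1|1}$ by explicit invariants, and derived from these invariants three $1$-cocycles of the group of contactomorphisms. We give shorter, self-contained proofs of both theorems.

The projective invariant is the affine invariant taken after an inversion. The Cartan formula, the expression of the super Schwarzian derivative and its kernel all follow from one linear differential equation, satisfied by the normalized distance between two image points.

The same argument gives the Schwarzian cocycle of $\rS^{1|2}$. We also show that, for every $N\geq1$, the even cross-ratio alone characterizes the homographies among the diffeomorphisms of $\rS^{1|N}$.
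\end{abstract}

\noindent\textbf{Keywords}: Supercircle, Contactomorphisms, Cross-ratio, Schwarzian derivative, Sturm--Liouville equation

\tableofcontents

\section{Introduction}

A diffeomorphism of the projective line distorts the cross-ratio of four nearby points by a second-order quantity, and Cartan's formula identifies this quantity with the Schwarzian derivative. The distortions of the distance and of the distance ratio lead likewise to the cocycles $\log f'$ and $d\log f'$.

Michel and Duval \cite{MD} carried this picture over to the supercircle. The super cross-ratios were known from work of Aoki, Nelson and Manin (see \cite{Man} and the references in \cite{MD}), and the super Schwarzian derivatives from work of Friedan \cite{Fri}, Cohn \cite{Coh} and Radul \cite{Rad}. The two main theorems of \cite{MD} connect these objects. The first produces the characteristic invariants of the three geometries of $\rS^{1|1}$. The second turns them into $1$-cocycles of the group $K(1)$ of contactomorphisms. Our aim is to simplify the proofs of both.

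In \cite{MD}, the invariants come from a general theory of $p|q$-transitive actions and from solving the orthosymplectic relations for a normalizing matrix, with a discussion of the order of the points. We need neither step. A single inversion gives the projective formul{\ae}, and all the statements on even invariants reduce to one short rigidity lemma.

The Schwarzian derivative is obtained in \cite{MD} by expanding four distances about two base points in the components of a contactomorphism $\Phi$. The coefficients are then rewritten in terms of the multiplier $E$ of $\Phi$, a step which for $N=2$ takes a series of special identities. We consider instead
\begin{equation}\label{G}
G(s,t)=\frac{[\Phi(s),\Phi(t)]}{\sqrt{E(s)E(t)}},
\end{equation}
where $[\,\cdot\,,\cdot\,]$ is the super distance. As a function of $t$, it satisfies
\[
D^3G=VG\quad(N=1),\qquad\qquad D_2D_1G=VG\quad(N=2),
\]
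with the same initial values at $t=s$ as $[s,t]$. The potential $V$ is the Schwarzian derivative up to a constant factor. The Taylor coefficients of $G$ therefore appear directly in their final form, and $V=0$ forces $G=[s,t]$, which gives the kernel.

The ingredients have a history. The symplectic description of the super distance is Manin's \cite{Man}, and sending a point to infinity is a classical device. The link between super Schwarzian derivatives and the operators above goes back to Radul \cite{Rad}; see also \cite{GG}. On the ordinary circle, $G$ is the continuous frieze pattern of Ovsienko and Tabachnikov \cite{OT}, who show that it satisfies Hill's equation in each variable. This is the model for our argument, and a discrete super version is given in \cite{MOT}. Powers of $G$ are the bilocal operators of super Schwarzian quantum mechanics \cite{FGMS,Mer}, and Fan and Mertens \cite[App.~D]{FM} use the $N=1$ super Hill equation to compute with them. A different derivation of the Schwarzian derivatives, by invariant forms, is given in \cite{Gal}. Our contribution is the resulting proof of the theorems of \cite{MD}, together with the characterization by even invariants for all $N$. No result of these papers is used below.

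Section~\ref{Background} fixes the notation, and Section~\ref{Main} states the two theorems. They are proved in Sections~\ref{Invariants} and~\ref{Cartan}. Section~\ref{SN} treats $N>1$, and Section~\ref{Conclusion} concludes.

\section{The supercircle and its contactomorphisms: background}\label{Background}

Throughout, $N\geq1$.

\subsection{The supercircle $\rS^{1|N}$}

Superfunctions have coefficients in a finitely generated Grassmann algebra of parameters, which may be enlarged at will. Points have their coordinates in this algebra. Inequalities between even quantities refer to their real parts, called bodies.

A point of $\rS^{1|N}$ is a vector $Z=(q,p,\zeta)$, up to an invertible even factor, where $q,p$ are even and not both nilpotent, and $\zeta$ has $N$ odd components. The \emph{finite} points $t=(x,\xi)$ are those represented by $Z(t)=(x,1,\xi)$. They form $\bbR^{1|N}$. The point $\infty$ is represented by $Z_\infty=(1,0,0)$. We write $\ord(t_1,t_2,t_3)=1$ if the bodies of the three points are distinct and in positive cyclic order.

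For finite points, with a dot denoting the Euclidean pairing of $N$-tuples, set
\begin{equation}\label{brackets}
[t_1,t_2]=x_2-x_1-\xi_2\cdot\xi_1,\qquad \{t_1,t_2\}=\xi_2-\xi_1 .
\end{equation}
Both brackets are skew-symmetric. Since $\xi\cdot\xi=0$, we have
\begin{equation}\label{Chasles}
[t_1,t_3]=[t_1,t_2]+[t_2,t_3]-\{t_1,t_2\}\cdot\{t_2,t_3\}.
\end{equation}

\subsection{The contact structure and its automorphisms}\label{Contact}

Let $\alpha=dx+\xi\cdot d\xi$, $\beta^i=d\xi^i$ and $D_i=\partial_{\xi^i}+\xi^i\partial_x$, and write $f'=\partial_xf$. Then
\[
D_iD_j+D_jD_i=2\delta_{ij}\partial_x,\qquad df=\alpha f'+\beta^iD_if,
\]
with summation over repeated indices. The index is dropped when $N=1$. A diffeomorphism $\Phi=(\varphi,\psi)$ belongs to $K(N)$ if $\Phi^*\alpha=E\alpha$ for some superfunction $E=E_\Phi$, its multiplier. Expanding $d\varphi+\psi\cdot d\psi$, this means
\begin{equation}\label{contact}
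D_i\varphi=\psi\cdot D_i\psi,\qquad E=\varphi'+\psi\cdot\psi'.
\end{equation}

For a function $F(s,t)$ of two points, \emph{all derivatives act on $t$, and $F|$ is the value at $t=s$}. Given $\Phi\in K(N)$, put
\[
U=[\Phi(s),\Phi(t)],\qquad \Theta=\psi(t)-\psi(s).
\]
By (\ref{contact}),
\begin{equation}\label{DU}
U|=0,\qquad D_iU=\Theta\cdot D_i\psi,\qquad U'|=E .
\end{equation}
Hence $D_jD_iU|=D_j\psi\cdot D_i\psi$, and symmetrizing in $i,j$ gives
\begin{equation}\label{ortho}
D_i\psi\cdot D_j\psi=E\,\delta_{ij}.
\end{equation}
Being invertible and a sum of squares, $E$ is positive.

The space $\cQ$ of quadratic differentials consists of the quadratic expressions in the even variable $\alpha$ and the odd variables $\beta^i$, with superfunction coefficients. For an even tangent vector $X$, the value $\la X\otimes X,Q\ra$ is obtained by substituting $\la X,\alpha\ra$ and $\la X,\beta^i\ra$ for these variables. These values determine $Q$.

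For $N=1$, the module $\cF_{k/2}$ consists of the densities $f\alpha^{k/2}$, on which $\Phi$ acts by $f\mapsto(D\psi)^k\,\Phi^*f$. Thus the square root of $E$ used for densities is $D\psi$, with its sign. Since $\Phi^*\alpha=(D\psi)^2\alpha$ and $\Phi^*\beta=\alpha\psi'+\beta D\psi$, the projections $\alpha^{1/2}\la D,\cdot\,\ra$, namely
\begin{equation}\label{proj}
\alpha f+\beta g\mapsto g\,\alpha^{1/2},\qquad \alpha^2f+\alpha\beta g\mapsto\tfrac12\,g\,\alpha^{3/2},
\end{equation}
commute with $K(1)$. The Lie derivative satisfies $L_D\alpha=2\beta$, so that
\begin{equation}\label{LD}
\alpha^{1/2}L_D(\alpha^{3/2}g)=\alpha^2Dg+3\alpha\beta g .
\end{equation}

\subsection{The orthosymplectic group}

The supergroup $\SpO(2|N)$ consists of the even linear maps $h$ that preserve
\[
\omega(Z_1,Z_2)=p_1q_2-q_1p_2+\zeta_1\cdot\zeta_2 .
\]
The induced transformations $\widehat h$ of $\rS^{1|N}$ are the \emph{homographies}. They form the group $\PC(2|N)$, also denoted by $\SpO_+(2|1)$ when $N=1$. They act on bodies through $\SL(2,\bbR)$, and hence preserve $\ord$. Write $hZ(t)=\chi_h(t)Z(\widehat ht)$. As $\omega(Z(s),Z(t))=[s,t]$, we obtain
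\begin{equation}\label{covariance}
[\widehat hs,\widehat ht]=\frac{[s,t]}{\chi_h(s)\chi_h(t)} .
\end{equation}
Differentiating at $t=s$ gives $\widehat h^*\alpha=\chi_h^{-2}\alpha$, so homographies are contactomorphisms. We use four kinds of them:
\begin{itemize}
\item the translations $\tau_s(t)=([s,t],\{s,t\})$, which preserve both brackets and form the group $\rE_+(1|N)$;
\item the dilatations $(x,\xi)\mapsto(a^2x,a\xi)$, $a>0$, which together with the translations generate $\Aff_+(1|N)$;
\item the maps $(x,\xi)\mapsto(x,\rho\xi)$, $\rho\in\rO(N)$, which enlarge these two groups to $\EO(1|N)$ and $\AO(1|N)$;
\item the inversion $\sigma(x,\xi)=(-1/x,\xi/x)$, induced by $(q,p,\zeta)\mapsto(-p,q,\zeta)$, for which $\chi=x$.
\end{itemize}
For $N=1$ we have $\rO(1)=\{\Id,\iota\}$ with $\iota(x,\xi)=(x,-\xi)$, and the enlarged groups are denoted by $\rE(1|1)$ and $\Aff(1|1)$.

\section{Main results}\label{Main}

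The two statements below are Theorems 3.1 and 3.5 of \cite{MD}.

\subsection{The three invariants}

Let $N=1$. Define $\Ie(t_1,t_2)=([t_1,t_2],\{t_1,t_2\})$ and, for $x_1<x_2$,
\[
\Ia(t_1,t_2,t_3)=\big([t_1,t_2,t_3],\{t_1,t_2,t_3\}\big)=\left(\frac{[t_1,t_3]}{[t_1,t_2]},\ \frac{\{t_1,t_3\}}{[t_1,t_2]^{1/2}}\right).
\]
For $\ord(t_1,t_2,t_3)=1$, define $\Ip=([t_1,t_2,t_3,t_4],\pm\{t_1,t_2,t_3,t_4\})$ by
\begin{align}
[t_1,t_2,t_3,t_4]&=\frac{[t_1,t_3][t_2,t_4]}{[t_2,t_3][t_1,t_4]},\label{even}\\
\{t_1,t_2,t_3,t_4\}&=\left(\frac{[t_1,t_2,t_3,t_4]}{[t_1,t_2][t_2,t_4][t_1,t_4]}\right)^{1/2}\big(\{t_2,t_4\}[t_1,t_2]-\{t_1,t_2\}[t_2,t_4]\big).\label{odd}
\end{align}
These formul{\ae} apply to finite points with distinct bodies. As in \cite{MD}, the last argument of each invariant is otherwise unrestricted, and $\Ip$ takes its values in $\rS^{1|1}$ modulo $\iota$. Its extension to all points is given by (\ref{Ipdef}).

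\begin{thm}\label{ThmInv}
\begin{enumerate}
\item[(i)] The functions $\Ie$, $\Ia$, $\Ip$ are invariant under $\rE_+(1|1)$, $\Aff_+(1|1)$, $\SpO_+(2|1)$ respectively.
\item[(ii)] A bijection (of $\bbR^{1|1}$ in the first two cases, of $\rS^{1|1}$ in the third) that preserves one of them belongs to the corresponding group.
\item[(iii)] A contactomorphism preserves the even part of $\Ie$, $\Ia$, $\Ip$ if and only if it belongs to $\rE(1|1)$, $\Aff(1|1)$, $\SpO_+(2|1)$ respectively. This holds even for arbitrary diffeomorphisms, and for those defined only over an interval.
\end{enumerate}
\end{thm}

\subsection{The three $1$-cocycles of $K(1)$}

A $1$-cocycle is a map $c$ such that $c(\Phi\circ\Psi)=\Psi^*c(\Phi)+c(\Psi)$. Let $t(\ve)$ be a smooth curve, for instance an orbit of a flow, with velocity $X$ at $\ve=0$. Put $t_i=t((i-1)\ve)$. An odd vector field is covered by multiplying it by an odd parameter.

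\begin{thm}\label{ThmCoc}
For $\Phi\in K(1)$ with multiplier $E=(D\psi)^2$, let
\begin{equation}\label{Sigma}
\Sigma=\frac{D^3E}{E}-\frac32\,\frac{DE\,D^2E}{E^2},
\end{equation}
and set
\[
\cE(\Phi)=\log E,\qquad \cA(\Phi)=d\log E,\qquad \cS(\Phi)=\tfrac16\alpha^2D\Sigma+\tfrac12\alpha\beta\,\Sigma .
\]
\begin{enumerate}
\item[(i)] The Cartan formul{\ae} hold:
\begin{align}
\log\frac{\Phi^*[t_1,t_2]}{[t_1,t_2]}&=\cE(\Phi)(t_1)+O(\ve),\label{CE}\\
\frac{\Phi^*[t_1,t_2,t_3]}{[t_1,t_2,t_3]}-1&=\tfrac12\la\ve X,\cA(\Phi)\ra+O(\ve^2),\label{CA}\\
\frac{\Phi^*[t_1,t_2,t_3,t_4]}{[t_1,t_2,t_3,t_4]}-1&=\la\ve X\otimes\ve X,\cS(\Phi)\ra+O(\ve^3).\label{CS}
\end{align}
\item[(ii)] The maps $\cE$, $\cA$, $\cS$ are $1$-cocycles with values in $\cF_0$, $\Omega^1$, $\cQ$. The projections
\[
\rA(\Phi)=\frac{DE}{E}\,\alpha^{1/2},\qquad \rS(\Phi)=\tfrac14\Sigma\,\alpha^{3/2}
\]
of $\cA$ and $\cS$ are $1$-cocycles with values in $\cF_{1/2}$ and $\cF_{3/2}$, and $\cS=\frac23\alpha^{1/2}L_D\rS$.
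\item[(iii)] The kernels are $\ker\cE=\rE(1|1)$, $\ker\cA=\ker\rA=\Aff(1|1)$ and $\ker\cS=\ker\rS=\SpO_+(2|1)$.
\end{enumerate}
\end{thm}

\begin{rmk}
As in \cite{MD}, the formul{\ae} and the kernels are read in an affine coordinate system. We prove the theorem for contactomorphisms defined over any interval, so that (iii) describes restrictions of group elements. By (ii), each cocycle is then globally defined on any supercircle whose changes of chart lie in its kernel. This covers all three cocycles in an angular coordinate, and $\cS$ in the projective atlas. We shall also see that the quotients in (i) extend smoothly to the points where their denominators are not invertible.
\end{rmk}

\section{Euclidean, affine and projective invariants}\label{Invariants}

We prove Theorem~\ref{ThmInv}. The argument is valid for all $N$, except at two places where $N=1$ is mentioned.

\subsection{A rigidity lemma}

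\begin{lem}\label{rigid}
Let $\Phi$ be a smooth map to $\bbR^{1|N}$, defined over a nonempty open subset of $\bbR$. Suppose that $[\Phi s,\Phi t]=c\,[s,t]$ for an invertible constant $c$. Then $\Phi$ is the restriction of an element of $\AO(1|N)$, and of $\EO(1|N)$ if $c=1$.
\end{lem}

\begin{proof}
Composing with translations, we may assume that $\Phi=(\varphi,\psi)$ fixes the origin. Taking $s=0$ gives $\varphi=cx$, and the hypothesis reduces to $\psi(s)\cdot\psi(t)=c\,\xi_s\cdot\xi_t$. Differentiate with respect to $\xi_s^i$ at $s=0$. With $e_i=\partial_{\xi^i}\psi(0)$, we get $e_i\cdot\psi=c\,\xi^i$, and differentiating again, $e_i\cdot e_j=c\,\delta_{ij}$. So $c>0$, the $e_i/\sqrt c$ are the columns of some $\rho\in\rO(N)$, and $\Phi(x,\xi)=(cx,\sqrt c\,\rho\xi)$.
\end{proof}

In particular, \emph{a homography that fixes $\infty$ lies in $\AO(1|N)$}. Indeed, if $hZ_\infty=aZ_\infty$, then $\chi_h(t)=\omega(hZ(t),Z_\infty)=a^{-1}$, and the lemma applies by (\ref{covariance}).

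\subsection{Construction of the invariants}

Translations preserve both brackets, and a dilatation multiplies them by $a^2$ and $a$. Hence $\Ie$ and $\Ia$ are invariant under $\rE_+(1|N)$ and $\Aff_+(1|N)$, while $\rO(N)$ acts on their odd parts only. As functions of the last point, they are themselves group elements:
\begin{equation}\label{elements}
\Ie(t_1,\cdot\,)=\tau_{t_1}\in\rE_+(1|N),\qquad \Ia(t_1,t_2,\cdot\,)\in\Aff_+(1|N).
\end{equation}
The second map is $\tau_{t_1}$ followed by the dilatation with $a=[t_1,t_2]^{-1/2}$.

Every point $t_1$ is sent to $\infty$ by some homography $R$. For a finite point take $R=\sigma\circ\tau_{t_1}$, and note that $\sigma$ makes any other point finite. If $\ord(t_1,t_2,t_3)=1$, then $Rt_2$ and $Rt_3$ are finite and in increasing order. Put
\begin{equation}\label{Ipdef}
\Ip(t_1,t_2,t_3,\cdot\,)=\Ia(Rt_2,Rt_3,\cdot\,)\circ R\quad\text{modulo }\rO(N).
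\end{equation}
Two choices of $R$ differ by an element of $\AO(1|N)$, so the result does not depend on $R$. It is invariant under every homography $\widehat h$, because $R\circ\widehat h^{-1}$ sends $\widehat ht_1$ to $\infty$.

To compute it, take $R=\sigma\circ\tau_{t_1}$ and abbreviate $[t_i,t_j]$ and $\{t_i,t_j\}$ to $[ij]$ and $\{ij\}$. By (\ref{covariance}),
\[
[Rt_i,Rt_j]=\frac{[ij]}{[1i][1j]},
\]
so the even part of (\ref{Ipdef}) is (\ref{even}). By (\ref{Chasles}),
\begin{equation}\label{cubic}
\{Rt_2,Rt_4\}=\frac{\{14\}}{[14]}-\frac{\{12\}}{[12]}=\frac{\nu+\{12\}\big(\{12\}\cdot\{24\}\big)}{[12][14]},\qquad \nu=\{24\}[12]-\{12\}[24].
\end{equation}
For $N=1$ the cubic term vanishes. Dividing by $[Rt_2,Rt_3]^{1/2}$ then leaves $\nu$ times a square root of $[13]/([12][23][14]^2)$, which is (\ref{odd}) up to sign. This proves (i).

\begin{rmk}
These invariants are complete. For instance, the homography (\ref{Ipdef}) sends $(t_1,t_2,t_3,t_4)$ to $(\infty,0,\Ip(t_1,t_2,t_3,t_3),\Ip(t_1,t_2,t_3,t_4))$. Every invariant of four points is therefore a function of the last two entries, taken up to a common element of $\rO(N)$. The other two cases follow in the same way from (\ref{elements}).
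\end{rmk}

\subsection{Characterization of the groups}

\emph{Proof of (ii).} If $\Phi$ preserves $\Ie$, then $\tau_{\Phi t_1}\circ\Phi=\tau_{t_1}$, so $\Phi$ is a translation. The same argument applies to $\Ia$, by (\ref{elements}).

Let $N=1$ and let $\Phi$ preserve $\Ip$. By (\ref{Ipdef}), after composing $\Phi$ on both sides with homographies, we have $\Phi t\in\{t,\iota t\}$ for every $t$. If $\Phi$ is neither $\Id$ nor $\iota$, there are points with $\Phi s=s\neq\iota s$ and $\Phi t=\iota t\neq t$. We may take them finite, by conjugating with an element of $\SL(2,\bbR)$, which commutes with $\iota$. Then $\Phi$ fixes $\infty$, $s$ and $r=(x_s+1,0)$. Comparing the odd parts of $\Ip(\infty,s,r,t)$ and $\Ip(\infty,s,r,\iota t)$ gives $\xi_t-\xi_s=\pm(\xi_t+\xi_s)$. So $\xi_s=0$ or $\xi_t=0$, a contradiction.

\medskip\noindent
\emph{Proof of (iii).} The even parts are invariant under $\rO(N)$, and hence under the stated groups. Conversely, the Euclidean case is Lemma~\ref{rigid}. If $\Phi$ preserves $[t_1,t_2,t_3]$, the quotient $[\Phi s,\Phi t]/[s,t]$ does not depend on $t$. Being symmetric, it is constant, and the lemma applies again.

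If $\Phi$ preserves the cross-ratio, fix $t_1$ and choose homographies $R,R'$ sending $t_1,\Phi t_1$ to $\infty$. By (\ref{Ipdef}), the map $R'\circ\Phi\circ R^{-1}$ preserves $[t_2,t_3,t_4]$ on the finite points of its domain, so it lies in $\AO(1|N)$. Thus $\Phi$ agrees with a homography away from the body of $t_1$, and everywhere by continuity. \qed

\section{The Cartan formula from a Sturm--Liouville equation}\label{Cartan}

\subsection{Preparation}

Let $\Phi\in K(N)$ be defined over an interval. Put $w=E^{-1/2}>0$, so that the function (\ref{G}) is $G=w(s)w(t)U$. By (\ref{DU}),
\begin{equation}\label{initial}
G|=0,\qquad D_iG|=0,\qquad G'|=1 .
\end{equation}
For fixed $s$, we use $u=[s,t]$ and $\theta=\{s,t\}$ as coordinates of $t$. In these coordinates $\partial_x=\partial_u$ and $D_i=\partial_{\theta^i}+\theta^i\partial_u$. The symbol $O_3$ stands for a combination of cubic monomials in $u,\theta$ with smooth coefficients. In the rest of this section, $N=1$.

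\begin{lem}\label{Hill}
We have $D^3G=VG$, where $V=D^3w/w=-\frac12\Sigma$ is evaluated at $t$.
\end{lem}

\begin{proof}
Since $D\psi=\pm1/w$, Equation (\ref{DU}) reads $w\,DU=\pm\Theta$, with the same sign. Hence $wD(w\,DU)=1$. Apply $D$ once more, and use $(Dw)^2=0$:
\[
0=D\big(w\,Dw\,DU+w^2U'\big)=w\big(w'DU+Dw\,U'+w\,DU'\big).
\]
The last parenthesis equals $D^3(wU)-(D^3w)U$, which gives the equation. Differentiating $w'=-\frac12E^{-3/2}E'$ gives $D^3w/w=-\frac12\Sigma$.
\end{proof}

\begin{lem}\label{expansion}
We have $G=uH$, where $H(s,t)$ is smooth and
\begin{equation}\label{H}
H=1-\tfrac12\Big(\tfrac16u^2D\Sigma(s)+\tfrac12u\theta\,\Sigma(s)\Big)+O_3 .
\end{equation}
If $\Sigma=0$, then $H=1$.
\end{lem}

\begin{proof}
Write $G=g_0(u)+\theta g_1(u)$, so that $g_0^{(k)}(0)=D^{2k}G|$ and $g_1^{(k)}(0)=D^{2k+1}G|$. Lemma~\ref{Hill} gives $D^{k+3}G=D^k(VG)$. With (\ref{initial}) and the Leibniz rule, we find successively
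\[
D^3G|=0,\qquad D^4G|=0,\qquad D^5G|=V,\qquad D^6G|=DV .
\]
By Taylor's formula, $g_0=u+\frac16u^3DV(s)+u^4r_0$ and $g_1=\frac12u^2V(s)+u^3r_1$, with $r_0,r_1$ smooth. This is (\ref{H}). If $V=0$, the equation reads $g_1'+\theta g_0''=0$, so $G=u$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmCoc}}\label{ProofCoc}

\subsubsection{The Cartan formul{\ae}}

Write $H_{ij}=H(t_i,t_j)$ and $E_i=E(t_i)$. By definition,
\begin{equation}\label{master}
\frac{\Phi^*[t_i,t_j]}{[t_i,t_j]}=\sqrt{E_iE_j}\;H_{ij}.
\end{equation}
Up to $O(\ve^2)$, we have $[t_i,t_j]=(j-i)\la\ve X,\alpha\ra$ and $\{t_i,t_j\}=(j-i)\la\ve X,\beta\ra$. Thus (\ref{H}) becomes
\begin{equation}\label{Hij}
H_{ij}=1-\tfrac12(j-i)^2\la\ve X\otimes\ve X,\cS(\Phi)\ra+O(\ve^3).
\end{equation}
The three quotients in (i) are
\[
\sqrt{E_1E_2}\,H_{12},\qquad \sqrt{\frac{E_3}{E_2}}\;\frac{H_{13}}{H_{12}},\qquad \frac{H_{13}H_{24}}{H_{23}H_{14}} .
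\]
The first two give (\ref{CE}) and (\ref{CA}), because $H_{ij}=1+O(\ve^2)$. The third gives (\ref{CS}), because $-\frac12(4+4-1-9)=1$.

\subsubsection{The cocycle identities}

For $\cE$ and $\cA=d\cE$, use $E_{\Phi\circ\Psi}=(\Psi^*E_\Phi)E_\Psi$. The quotient $C_\Phi$ of cross-ratios in (\ref{CS}) satisfies the same rule, $C_{\Phi\circ\Psi}=(\Psi^*C_\Phi)C_\Psi$. Apply (\ref{CS}) to the curves $t(\ve)$ and $\Psi(t(\ve))$, and compare the coefficients of $\ve^2$. This gives $\cS(\Phi\circ\Psi)=\Psi^*\cS(\Phi)+\cS(\Psi)$. The rest of (ii) follows from (\ref{proj}) and (\ref{LD}).

\subsubsection{The kernels}

Each group preserves its even invariant, so by (i) it lies in the kernel of the corresponding cocycle. Conversely, $\cS(\Phi)=0$ and $\rS(\Phi)=0$ both mean $\Sigma=0$. Then $H=1$, and by (\ref{master}) $\Phi$ preserves the cross-ratio. Next, $\cA(\Phi)=0$ and $\rA(\Phi)=0$ both mean that $E$ is constant, since $D^2=\partial_x$. Then $\Sigma=0$, so $[\Phi s,\Phi t]=E\,[s,t]$, with $E=1$ if $\cE(\Phi)=0$. Theorem~\ref{ThmInv}(iii) concludes the proof in all three cases. \qed

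\section{Invariants and $K(N)$-cocycles for $\rS^{1|N}$}\label{SN}

\subsection{The invariants}

Define $\Ie,\Ia,\Ip$ by the same formul{\ae} as before, the odd part of $\Ip$ being now an $\rO(N)$-orbit.

\begin{thm}\label{ThmInvN}
The functions $\Ie,\Ia,\Ip$ are invariant under $\rE_+(1|N)$, $\Aff_+(1|N)$, $\PC(2|N)$ respectively. A bijection preserving $\Ie$ or $\Ia$ belongs to the corresponding group. A diffeomorphism preserves the even part of $\Ie,\Ia,\Ip$ if and only if it belongs to $\EO(1|N)$, $\AO(1|N)$, $\PC(2|N)$ respectively.
\end{thm}

\begin{proof}
Section~\ref{Invariants} proves all of this, provided the cubic term in (\ref{cubic}) does not change the $\rO(N)$-orbit. Let $M$ be the matrix with entries $\{12\}^i\{12\}^j/[12]$. It is skew-symmetric and $M^2=0$, so $1+M\in\rO(N)$. The numerator in (\ref{cubic}) is $(1+M)\nu$.
\end{proof}

This contains Theorem 6.3 of \cite{MD}, where a diffeomorphism preserving $\Ip$ is determined only up to a point-dependent element of $\rO(N)$. The characterization by even parts is obtained there for $N\leq2$, and for contactomorphisms.

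\subsection{The associated cocycles}

To prove nontriviality we use the following observation. A coboundary $\Phi^*m-m$ vanishes at every fixed point of $\Phi$ when $m$ is a function. When $m$ is a tensor or a density, it vanishes at every fixed point where $\Phi$ is tangent to the identity.

\begin{pro}
For all $N$, the maps $\cE=\log E$ and $\cA=d\log E$ are nontrivial $1$-cocycles of $K(N)$. They satisfy (\ref{CE}) and (\ref{CA}) whenever $\la X,\alpha\ra$ is invertible.
\end{pro}

\begin{proof}
The cocycle identities are proved as before. The function $(G-u)(t(a),t(b))$ is skew-symmetric in $(a,b)$, and by (\ref{initial}) its first derivatives vanish at $a=b$. It is therefore $O((b-a)^3)$. So $G/u=1+O(\ve^2)$ at $(t_i,t_j)$, which is all that the proof of (\ref{CE}) and (\ref{CA}) uses.

The contactomorphism $(f(x),\sqrt{f'(x)}\,\xi)$ has multiplier $f'$. Take $f(0)=0$. The choice $f'(0)\neq1$ shows that $\cE$ is nontrivial, and the choice $f'(0)=1$, $f''(0)\neq0$ does the same for $\cA$.
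\end{proof}

Now let $N=2$. Modulo $\alpha$, a contactomorphism multiplies $\beta^1\beta^2$ by $\det(D_i\psi^j)$, which equals $\pm E$ by (\ref{ortho}). We let $K(2)$ act on the $1$-densities $\cF_1$ through this determinant, with its sign. Taking the coefficient of $\beta^1\beta^2$ is then an equivariant projection $\cQ\to\cF_1$.

\begin{thm}\label{ThmN2}
For $\Phi\in K(2)$, the Cartan formula (\ref{CS}) holds with
\begin{equation}\label{S2}
\cS(\Phi)=\tfrac16\alpha^2\big(D_1D_2\Sigma+\tfrac12\Sigma^2\big)+\tfrac12\alpha\big(\beta^1D_2\Sigma-\beta^2D_1\Sigma\big)+\beta^1\beta^2\,\Sigma,
\end{equation}
where now
\[
\Sigma=\frac{D_2D_1E}{E}-\frac32\,\frac{D_2E\,D_1E}{E^2}.
\]
The map $\cS$ and its projection $\rS(\Phi)=\Sigma\,\alpha$ are nontrivial $1$-cocycles, both with kernel $\PC(2|2)$.
\end{thm}

\begin{proof}
Put $V=D_2D_1w/w=-\frac12\Sigma$. By (\ref{DU}) and $D_1\psi\cdot D_2\psi=0$,
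\[
D_2D_1(wU)-(D_2D_1w)U=Y\cdot\Theta,\qquad Y=w\,D_2D_1\psi-D_1w\,D_2\psi+D_2w\,D_1\psi .
\]
Using (\ref{ortho}) and $w^2E=1$, we find
\[
Y\cdot D_1\psi=\tfrac12wD_2E+E\,D_2w=0,\qquad Y\cdot D_2\psi=-\tfrac12wD_1E-E\,D_1w=0 .
\]
The $D_i\psi$ form a basis, so $Y=0$. This gives the first of the following equations, and the others follow by applying $D_1$ and $D_2$:
\begin{equation}\label{Hill2}
\begin{aligned}
D_2D_1G&=VG,& D_1G'&=D_2(VG),\\
D_2G'&=-D_1(VG),\qquad& G''&=D_1D_2(VG).
\end{aligned}
\end{equation}
By (\ref{initial}), these four quantities vanish at $t=s$. Their $x$-derivatives there are, successively,
\[
D_2D_1G'|=V,\quad D_1G''|=D_2V,\quad D_2G''|=-D_1V,\quad G'''|=D_1D_2V-V^2 .
\]
Write $G=g_0+\theta^1g_1+\theta^2g_2+\theta^1\theta^2g_{12}$. The four coefficients are functions of $u$, namely the values of $G$, $D_1G$, $D_2G$, $D_2D_1G$ at $\theta=0$. Taylor's formula gives $G=uH$, with $H$ smooth and
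\[
H=1+\tfrac16u^2(D_1D_2V-V^2)+\tfrac12u(\theta^1D_2V-\theta^2D_1V)+\theta^1\theta^2V+O_3,
\]
the coefficients being evaluated at $s$. Since $V=-\frac12\Sigma$, this yields (\ref{Hij}) with $\cS$ given by (\ref{S2}). If $V=0$, then (\ref{Hill2}) gives $g_{12}=g_1'=g_2'=g_0''=0$, so $H=1$. The Cartan formula, the cocycle identities and the kernels now follow exactly as in Subsection~\ref{ProofCoc}, using Theorem~\ref{ThmInvN}.

Finally, let $\Phi$ fix $x$ and rotate $\xi$ through an angle $f(x)$, with $f(0)=0$ and $f'(0)=1$. It is a contactomorphism with $E=1-2f'\xi^1\xi^2$. It is tangent to the identity at the origin, where $\Sigma=-2$. Hence neither cocycle is a coboundary.
\end{proof}

\begin{rmk}
This is Theorem 6.10 of \cite{MD}. The sign of $\beta^2D_1\Sigma$ and the normalization of $\Sigma$ in (\ref{S2}) agree with the coefficients computed in the proof given there. The displayed statement of that theorem has the opposite sign for this term, and an extra factor $2$ in the definition of its coefficient $\rS_{12}$.
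\end{rmk}

\section{Conclusion and discussion}\label{Conclusion}

The two main theorems of \cite{MD}, and their extensions to $N>1$, rest on two facts. A map that rescales the super distance is affine, and the normalized distance $G$ satisfies a Sturm--Liouville equation whose potential is the Schwarzian derivative. The second fact also explains why a single superfunction $\Sigma$ determines all the components of $\cS$: they are Taylor coefficients of one solution of that equation.

We have not revisited the computation of $H^1(K(1),\cF_\lambda)$, which \cite{MD} deduces from Theorem~\ref{ThmCoc} and the known cohomology of the Lie superalgebra of contact vector fields. For $N\geq3$, the function $G$ need not be divisible by $[s,t]$, as observed in \cite{MD}, and we make no claim about a Schwarzian cocycle. Theorem~\ref{ThmInvN} shows that the cross-ratio nevertheless determines the projective supergroup in that range.

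\end{document}
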